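# Adsorption Isotherms of Thick Films: The Exact Contribution of Thermal Fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The adsorption isotherm of the solid-on-solid model of a van der Waals film is determined for thick films at all temperatures, without the mean-field approximation. The Lifshitz thickness $d$ is asymptotically correct to within half a layer. Averaged over the growth of one layer, fluctuations add $(2k_BT/\pi\tilde\gamma)\ln(d/a_0)/d$ if the free surface is rough, where $\tilde\gamma$ is its stiffness and $a_0$ the layer spacing. They add only $O(1/d)$ if it is smooth. At the roughening temperature, the amplitude of the logarithm jumps from zero to the universal value $4a_0^2/\pi^2$. Mean-field theory misses this term at every temperature.

---

A substrate in contact with an undersaturated vapor carries a film whose thickness is set by the competition between van der Waals attraction and the cost of condensation. If the film surface is taken to be flat, one obtains the law of Frenkel, Halsey and Hill (FHH) [1],

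$$d=\left(\frac{\alpha}{k_BT\ln(p_0/p)}\right)^{1/s}.\tag{1}$$

Here $p_0$ is the saturation pressure. Lifshitz theory gives $s=3$, or $s=4$ with retardation [2].

Measured isotherms depart from eq. (1). Mecke and Krim attributed this to thermal undulations of the surface, which they described by a solid-on-solid (SOS) model in mean-field approximation [3]. Vorberg, Herminghaus and Mecke fitted that theory to hydrogen on gold [4]. They extracted the surface tension with a further approximation and called for an analysis based on the SOS Hamiltonian itself.

Beyond mean field, one usually averages the substrate potential over Gaussian capillary waves [5,6], which suggests a correction of order $\ln d/d$. Discrete layers have been treated by variational and renormalization methods [7,8]. The rigorous work we know of concerns the order of magnitude of the thickness [9,10], or low temperatures and a linear potential [11]. Here we derive the leading fluctuation correction for the Hamiltonian of Refs. [3,4] at all temperatures, including the roughening point.

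We measure lengths in units of $a_0$ and energies in units of $k_BT$. Let the $\nu$-th layer lie at distance $b+\nu-\frac12$ from the substrate, with $b>-\frac12$. The column at site $x$ of a periodic $L\times L$ square lattice then ends at a height $h_x\in\{b,b+1,\dots\}$. Up to a constant, the Hamiltonian is

$$\mathcal H=\frac J2\sum_{\langle xy\rangle}(h_x-h_y)^2+\sum_x\big[\mu h_x+P(h_x)\big],\qquad P(h)=\sum_{j\ge0}\frac{A}{(h+j+\frac12)^{s}},\tag{2}$$

with $J=\gamma a_0^2/k_BT$, $A=\alpha/(k_BTa_0^s)$ and $\mu=\ln(p_0/p)$. Any $s>1$ is allowed. The limit $L\to\infty$ is taken first, and all estimates hold for every limit point. Positive constants $c,C$ may depend on $J,A,b,s$.

Two properties of the free surface enter, that is, of integer heights $n_x$ with only the first term of eq. (2). The first is its variance $v_\ell$ at the center of the box $(-\ell,\ell)^2$ with zero boundary values. There is a roughening point $0<J_R<\infty$ [12,13] such that $v=\sup_\ell v_\ell$ is finite for $J>J_R$. Lammers [14] proved that

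$$v_\ell\ge c\ln\ell\qquad\text{for }J\le J_R\text{ and large }\ell.\tag{3}$$

The second is its stiffness. In an $\ell\times\ell$ box with free boundaries, let $Y_j$ be the sum of the height increments over all edges in direction $j$, and put

$$\kappa_\ell=\ell^{-2}\langle Y_1^2\rangle,\qquad \kappa=\liminf_{\ell\to\infty}\kappa_\ell\le 1/J.\tag{4}$$

The stiffness $\tilde\gamma$ is defined by $\kappa=k_BT/\tilde\gamma a_0^2$.

A recent preprint [15], extending the high-temperature work of Ref. [16], proves that $\kappa_\ell$ converges and governs the scaling limit. Specifically, let $J\le J_R$ and let $f$ be smooth with compact support in $\Omega=(-1,1)^2$. With zero boundary values on $(-\ell,\ell)^2$,

$$X_\ell=\ell^{-2}\sum_xf(x/\ell)\,n_x\ \Longrightarrow\ \mathcal N\big(0,\ \kappa\,(f,(-\Delta_\Omega)^{-1}f)\big),\tag{5}$$

where $\Delta_\Omega$ is the Dirichlet Laplacian. Moreover, $\kappa=2/\pi$ at $J=J_R$, and $\kappa=1/J+O(e^{-c/J})$ as $J\to0$. In the notation of Ref. [15], $k=4\pi^2/J$ and $a(k)=4\pi^2\kappa$.

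To state our results, we label the pressure by the real number $N$ which solves $\mu=\mu_N:=-P'(N)$. The midpoint rule gives $N=(A/\mu)^{1/s}+O(1/N)$, so $N$ is the FHH thickness to the accuracy needed. Let $\bar h=\langle h_x\rangle$. Since a discrete film may grow in steps, we average its excess thickness over one layer:

$$\delta(N)=\frac1{\mu_N-\mu_{N+1}}\int_{\mu_{N+1}}^{\mu_N}\big[\bar h(\mu)-N(\mu)\big]\,d\mu .\tag{6}$$

We prove that, as $N\to\infty$,

$$|\bar h-N|\le\tfrac12+O(\ln N/N)\qquad\text{for all }J,\tag{7}$$

$$\delta=O(1/N)\qquad\text{for }J>J_R,\tag{8}$$

$$c\le\frac{N\delta}{\ln N}\le\frac{(s+1)^2\kappa}{8\pi}+o(1)\qquad\text{for }J\le J_R.\tag{9}$$

These statements do not rely on Ref. [15]. With eq. (5), we show that the upper bound is attained:

$$\boxed{\ \delta=\left[\frac{(s+1)^2\kappa}{8\pi}+o(1)\right]\frac{\ln N}{N}\qquad\text{for }J\le J_R.\ }\tag{10}$$

For $s=3$, the amplitude is therefore $2\kappa/\pi$ in the rough phase, $4/\pi^2$ at the transition, and zero in the smooth phase.

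The proof uses three known groups of inequalities.

(a) With any single-site potential, increasing functions of the heights are positively correlated (FKG) [17].

(b) With an even single-site potential on $\mathbb Z$, nondecreasing functions of $|n_x|$ and $|n_y|$ are positively correlated [18].

(c) Let integer heights have the weight $e^{-(n,Qn)/2}$, with $Q$ positive definite. The variance of any linear observable $(f,n)$ does not increase when $Q$ is increased as a quadratic form, or when sites are pinned to zero [13,19]. Poisson summation also gives [20]

$$\langle\cos(f,n)\rangle\ge0,\qquad \langle e^{(f,n)}\rangle\le e^{(f,Q^{-1}f)/2}.\tag{11}$$

The second bound controls variances, fourth moments and tails by their Gaussian values, up to a constant factor for the fourth moments.

We begin by writing $\delta$ as a difference of free energies. The displacements $u_x=h_x-N$ lie in $\Gamma=b-N+\mathbb Z$. For a potential $U$ on $\Gamma$, let $Z(U)$ be the partition sum with the gradient energy of eq. (2) plus $\sum_xU(u_x)$. Let $Z_0$ be the sum for the free surface with one height fixed, and put

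$$G(U)=-L^{-2}\ln[Z(U)/Z_0].\tag{12}$$

This functional is increasing and concave in $U$. If $U\ge0$, dropping $U$ at all sites but one gives $Z(U)\le Z_0\sum_{u\in\Gamma}e^{-U(u)}$. Hence $G(U)\ge0$ in the limit $L\to\infty$, provided this sum converges. Applied to the concave function $\lambda\mapsto G(\lambda U)$, this yields

$$G(\lambda U)\le\lambda G(U)\quad(\lambda\ge1),\qquad G(U)\ge\langle U(u_0)\rangle_U .\tag{13}$$

The film corresponds to

$$U_N(u)=P(N+u)-P(N)-P'(N)u,$$

with $U_N=\infty$ for $u<b-N$. Up to a constant, its free energy per site is $G(U_N)+P(N)+N\mu_N$. The derivative of this quantity with respect to $\mu$ is $\bar h$, so $dG(U_N)/d\mu=\bar h-N$. Integration gives the exact identity

$$(\mu_N-\mu_{N+1})\,\delta=G(U_N)-G(U_{N+1}).\tag{14}$$

Both terms on the right refer to the *same* lattice $\Gamma$. This is why the effects of discreteness, which can be much larger than the correction we seek, cancel. Below we write

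$$m^2=P''(N)\simeq sAN^{-s-1},\qquad \eta=(s+1)/N,$$

so that $\mu_N-\mu_{N+1}=m^2[1+O(1/N)]$.

Next we remove the wall. Put $R=\sqrt N$. For $M=N$ and $M=N+1$, define $W_M$ on the whole line by

$$W_M(0)=W_M'(0)=0,\qquad W_M''(u)=P''\big(M+\max(u,-R)\big).$$

Since $P''$ decreases, $W_M\le U_M$, with equality for $u\ge-R$. Let $q$ be the probability of $u_0<-R$ in the potential $W_M$. By (a),

$$Z(W_M)\ge Z(U_M)\ge(1-q)^{L^2}Z(W_M).$$

To bound $q$, choose $\theta\in\Gamma\cap(-1,0]$. As $W_M'$ is concave, $W_M'(u)\le P''(M)u$. Therefore $W_M(u)-\frac12P''(M)(u-\theta)^2$ is nonincreasing. By (a), $q$ is at most its value in this harmonic potential, which is centered on a lattice point. The Gaussian variance in that potential is at most $C\ln N$, and eq. (11) gives

$$0\le G(U_M)-G(W_M)\le-\ln(1-q)\le Ce^{-cN/\ln N}.\tag{15}$$

This error is smaller than any power of $N$ and will be dropped.

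The difference $D=W_N-W_{N+1}$ has $D(0)=D'(0)=0$ and

$$D''(u)=s(s+1)A\,\big[N+\max(u,-R)+\tfrac12\big]^{-s-2}.$$

Let $\psi(u)=u^2-(|u|-R)_+^2$, a parabola continued linearly beyond $\pm R$. Comparing second derivatives, we find for all $u$, with $\epsilon=CN^{-1/2}$,

$$(1-\epsilon)\,\eta\,\frac{m^2}2\psi\le D\le(1+\epsilon)\,\eta\,W_{N+1},\qquad W_{N+1}\le(1+\epsilon)\frac{m^2}2u^2.\tag{16}$$

These bounds reduce the film to a surface with heights $n_x\in\mathbb Z$ in the potential $tn^2/2$. We denote its free energy (12) by $F(t)$, its averages by $\langle\cdot\rangle_t$, and its variance $\langle n_0^2\rangle_t$ by $w(t)$. By eq. (11), $w(t)\le C\ln(1/t)$ for small $t$. We shall see in eq. (22) that also $F(t)\le Ct\ln(1/t)$.

For an upper bound on $\delta$, write $u=n+\theta$, now with $|\theta|\le\frac12$. Jensen's inequality and $\langle n_0\rangle_t=0$ give $G(tu^2/2)\le F(t)+t/8$. Equations (13) and (16) imply

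$$0\le G(W_N)-G(W_{N+1})\le(1+\epsilon)\,\eta\,G(W_{N+1}).$$

With $t=(1+\epsilon)m^2$, we conclude that $\delta\ge0$ up to the error (15), and that

$$\delta\le(1+C\epsilon)\,\eta\left[\frac{F(t)}t+\frac18\right].\tag{17}$$

For a lower bound, we magnify the perturbation $D$ by the factor $K=\eta^{-1}\ln N$. Concavity and monotonicity give

$$G(W_N)-G(W_{N+1})\ge\frac{G(W_{N+1}+KD)-G(W_{N+1})}K\ge\frac{G(KD)-Cm^2\ln N}{K}.$$

The function $\psi$ is convex and satisfies $\psi(u)\le u^2$ and $\psi(\lambda u)\le\lambda^2\psi(u)$ for $\lambda\ge1$. For $0<\rho<1$ it follows that

$$\psi(n+\theta)\ge(1-\rho)\psi(n)-\theta^2/\rho .$$

We choose $\rho=(\ln N)^{-1/2}$ and $t'=(1-\epsilon)(1-\rho)m^2\ln N$. By eq. (16), $KD$ is then at least $t'\psi(n)/2-m^2\ln N/(8\rho)$.

By eq. (13), the free energy in the potential $t'\psi(n)/2$ is at least $t'/2$ times the mean of $\psi(n_0)$ in that potential. Now add $t'(|n|-R)_+^2/2$ gradually, until the potential is harmonic. By (b), the mean of $\psi(n_0)$ can only decrease. Its final value is $\langle\psi(n_0)\rangle_{t'}=w(t')-o(1)$, by the tail bound from eq. (11). Collecting terms, and using $w(t')\le C\ln N$, we obtain

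$$\delta\ge\frac\eta2\left[w(t')-C\sqrt{\ln N}\right].\tag{18}$$

Both $\ln(1/t)$ and $\ln(1/t')$ equal $[s+1+o(1)]\ln N$. It remains to estimate $F$ from above and $w$ from below.

Consider first the smooth phase. On the free periodic surface with $n_0=0$, pin the row and the column through the origin to zero, one site at a time. Each new site has a pinned neighbor, so its variance is at most $1/J$. By eq. (11), its conditional probability of being zero is

$$\int_{-\pi}^{\pi}\langle\cos\phi n_x\rangle\frac{d\phi}{2\pi}\ge\int_{-\pi}^{\pi}\Big(1-\frac{\phi^2}{2J}\Big)_+\frac{d\phi}{2\pi}=c.$$

What remains is a box with zero boundary values, in which all variances are at most $v$ by (c). Jensen's inequality in this box gives $Z(tn^2/2)\ge c^{2L}Z_0e^{-tvL^2/2}$. Hence

$$F(t)\le tv/2,\tag{19}$$

and eq. (17) proves eq. (8).

For general $J$ we use the structure factor $S_t(k)=L^{-2}\langle|\sum_xe^{ik\cdot x}n_x|^2\rangle_t$. It satisfies

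$$w(t)=L^{-2}\sum_kS_t(k),\qquad S_t(k)\le\frac1{J\hat k^2+t},\qquad \hat k^2=\sum_{j=1,2}|e^{ik_j}-1|^2 .$$

At fixed $L$, summation over the uniform height shift shows that $Z(\tau n^2/2)/Z_0\sim(2\pi/\tau L^2)^{1/2}$ as $\tau\to0$. We integrate $F'=w/2$, using $S_\tau(0)\le1/\tau$ for the uniform mode, and find

$$F(t)\le\frac{\ln(tL^2/2\pi)}{2L^2}+\frac1{2L^2}\sum_{k\ne0}\int_0^tS_\tau(k)\,d\tau .\tag{20}$$

To bring in the stiffness, we compare with free boxes, as is done for the free surface in Ref. [15]. For the edge $e$ leaving $x$ in direction $j$, put $a_e=e^{ik\cdot x}(e^{ik_j}-1)$. Summation by parts gives

$$\hat k^2\sum_xe^{ik\cdot x}n_x=\sum_ea_e\nabla_en .$$

Tile the lattice with $\ell\times\ell$ boxes, where $L\ge\ell^2$, and split $a=a'+a''$. On edges inside a complete box, $a'$ is obtained from $a$ by freezing $e^{ik\cdot x}$ at a corner of that box. On all other edges $a'=0$.

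By eq. (11), the variance of the part containing $a''$ is at most

$$J^{-1}\sum_e|a''_e|^2\le CL^2\hat k^2(\ell^{-1}+\ell^2|k|^2).$$

By (c), the variance of the part containing $a'$ can only grow if we cut all other edges and send $\tau$ to zero. The boxes are then free and independent. In each box, $Y_1$ and $Y_2$ have equal variances and are uncorrelated by reflection symmetry. This part therefore has variance at most $L^2\hat k^2\kappa_\ell$. Altogether,

$$\big[\hat k^2S_\tau(k)\big]^{1/2}\le\kappa_\ell^{1/2}+C\big(\ell^{-1/2}+\ell|k|\big).\tag{21}$$

Given $\zeta>0$, we can thus choose $\ell$ and then $k_0$ such that $S_\tau(k)\le(\kappa+\zeta)/\hat k^2$ for $0<|k|<k_0$, uniformly in $\tau$. We use this bound for $\sqrt\tau<|k|<k_0$, and $1/(J\hat k^2+\tau)$ elsewhere. Equation (20) then yields

$$F(t)\le\left[\frac\kappa{8\pi}+o(1)\right]t\ln\frac1t\qquad(t\to0).\tag{22}$$

Inserted into eq. (17), this is the upper bound in eq. (9).

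We now know that $\delta=O(\ln N/N)$ for every $J$. Since $\bar h$ decreases with $\mu$, its value at $\mu_N$ lies between its averages over the preceding and the following layer. These are $N-\frac12+\delta(N-1)$ and $N+\frac12+\delta(N)$, up to $O(1/N)$. This proves eq. (7).

To bound $w$ from below, let $X=(f,n)$ be supported in $(-\ell,\ell)^2$. Denote by $\langle\cdot\rangle^{\ell}$ the free-surface average in this box with zero boundary values, and by $Q_\ell$ its quadratic form. Put $V=\frac t2\sum n_x^2$, with the sum taken over the box. Pinning all outside sites and using (c), we get

$$\langle X^2\rangle_t\ge\frac{\langle X^2e^{-V}\rangle^\ell}{\langle e^{-V}\rangle^\ell}\ge\langle X^2(1-V)\rangle^\ell\ge\langle X^2\rangle^\ell-Ct\ell^2\ln\ell\;(f,Q_\ell^{-1}f).\tag{23}$$

The last step uses the Cauchy–Schwarz inequality, eq. (11), and $(Q_\ell^{-1})_{xx}\le C\ln\ell$.

Take $X=n_0$ and $\ell=\ell_1:=\lfloor t^{-1/2}/\ln(1/t)\rfloor$. The error in eq. (23) is then bounded, and eq. (3) gives $w(t)\ge c\ln(1/t)$ for $J\le J_R$. With eq. (18), this completes the proof of eq. (9).

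The sharp constant follows by adding up the fluctuations on all scales below $\ell_1$. Choose a nonzero smooth radial function $f$ with zero integral, supported inside the unit disk. Its Fourier transform $\hat f$ is radial, and we put $I=\int_0^\infty|\hat f(r)|^2dr/r$. The logarithmic potential of $f$ vanishes outside the disk, so $(f,(-\Delta_\Omega)^{-1}f)=I/2\pi$.

By eq. (5) and Fatou's lemma, $\liminf_\ell\langle X_\ell^2\rangle^\ell\ge\kappa I/2\pi$. For $X=X_\ell$ and $\ell\le\ell_1$, the error in eq. (23) is $O(1/\ln(1/t))$. Hence, for any $\zeta>0$, all large $\ell_0$ and all sufficiently small $t$,

$$\langle X_\ell^2\rangle_t\ge\kappa I/2\pi-\zeta\qquad(\ell_0\le\ell\le\ell_1).$$

On the other hand, Poisson summation gives

$$\langle X_\ell^2\rangle_t=L^{-2}\sum_kS_t(k)\,\big|\hat f(\ell|k|)+O(\ell^{-2})\big|^2,$$

with an error that is uniform in $k\in[-\pi,\pi]^2$. The derivative of $r^{-1}|\hat f(r|k|)|^2$ with respect to $r$ is $O(r^{-2})$, also uniformly in $k$. Comparing sum and integral, we therefore have

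$$\sum_{\ell\ge\ell_0}\ell^{-1}\big|\hat f(\ell|k|)+O(\ell^{-2})\big|^2\le I+C/\ell_0 .$$

Summing $\ell^{-1}\langle X_\ell^2\rangle_t$ from $\ell_0$ to $\ell_1$ now gives

$$(I+C/\ell_0)\,w(t)\ge(\kappa I/2\pi-\zeta)\ln(\ell_1/\ell_0).$$

We let $t\to0$, then $\ell_0\to\infty$ and $\zeta\to0$, and arrive at

$$w(t)\ge\left[\frac\kappa{4\pi}+o(1)\right]\ln\frac1t .\tag{24}$$

Together with eqs. (18) and (9), this proves eq. (10).

For a liquid film, one may prefer real heights $h_x\ge b$. Then $\Gamma=\mathbb R$, and eq. (14) holds with the step $1$ replaced by any step $\sigma$. We take $\sigma=N^{-2}$. Inequalities (a) and (b) remain valid, the error (15) is still negligible, and eq. (16) holds with $\sigma\eta$ in place of $\eta$. The factor $\sigma$ cancels against $\mu_N-\mu_{N+\sigma}$, so eqs. (17) and (18) are unchanged. The harmonic model is now Gaussian, with $w(t)=(4\pi J)^{-1}\ln(1/t)+O(1)$. Monotonicity of $\bar h$ removes the average at a cost $O(\sigma)$. For real heights, eq. (10) thus holds for $\bar h-N$ itself, at every temperature, with $\kappa=1/J$ and without appeal to Ref. [15]. This confirms the capillary-wave estimate mentioned at the outset.

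The same argument shows what the mean-field approximation of Refs. [3,4] leaves out. Replacing the four neighbors of a site by their mean $y$ amounts, on the branch of lowest free energy, to replacing $G$ by

$$G_{\rm mf}(U)=-\max_y\,\ln\frac{\sum_{u\in\Gamma}e^{-U(u)-2J(u-y)^2}}{\sum_{j\in\mathbb Z}e^{-2Jj^2}} .$$

Indeed, stationarity in $y$ is the self-consistency condition $y=\langle u\rangle$. This functional is increasing and concave, and it obeys eq. (14). By Poisson summation it is nonnegative for $U\ge0$.

Choosing $y\in\Gamma$ with $|y|\le\frac12$ gives $G_{\rm mf}(tu^2/2)\le Ct$, and hence $G_{\rm mf}(W_M)\le Cm^2$. The optimal $y$ for $W_M$ must then exceed $-R/2$, since otherwise $G_{\rm mf}(W_M)\ge cm^2R^2$. Consequently the wall changes $G_{\rm mf}$ only by $O(e^{-cN})$. The derivation of eq. (17) now gives $\delta_{\rm mf}=O(1/N)$ for every $J$. In the rough phase, mean-field theory therefore underestimates the excess thickness by a factor which diverges at least as $\ln N$.

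Finally, eq. (10) may be inverted to obtain the stiffness from an isotherm. For $s=3$, with $d=a_0N$ and the layer-averaged excess $\Delta d=a_0\delta$, it reads

$$\tilde\gamma=\frac{2k_BT}{\pi}\lim_{d\to\infty}\frac{\ln(d/a_0)}{d\,\Delta d}.\tag{25}$$

For real heights, $\tilde\gamma=\gamma$. For discrete layers, $\tilde\gamma/\gamma\to1$ at high temperature, while $\tilde\gamma=\pi k_BT_R/2a_0^2$ at the roughening temperature $T_R$. The jump in the isotherm is thus a counterpart of the universal jumps in superfluid density [21] and in crystal curvature [22].

Equation (25) presupposes that the reference plane $b$ is known or fitted. It is asymptotic, and so does not decide whether the reduction of the surface tension reported below seven layers [4] is real. For discrete layers, we have also not controlled the oscillation of $\bar h-N$ within one layer beyond eq. (7).

In summary, the SOS model obeys Lifshitz theory at every temperature, and its leading fluctuation correction distinguishes rough films from smooth ones. For rough films, the layer-averaged correction is logarithmically larger than mean-field theory predicts. Its amplitude depends only on the exponent of the substrate potential and on the stiffness of the free surface, and takes a universal value at the roughening transition.

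---

[1] J. Frenkel, *Kinetic Theory of Liquids* (Oxford, 1946); G. Halsey, J. Chem. Phys. **16**, 931 (1948); T. L. Hill, J. Chem. Phys. **17**, 590 (1949).

[2] I. E. Dzyaloshinskii, E. M. Lifshitz and L. P. Pitaevskii, Adv. Phys. **10**, 165 (1961).

[3] K. R. Mecke and J. Krim, Phys. Rev. B **53**, 2073 (1996).

[4] J. Vorberg, S. Herminghaus and K. Mecke, arXiv:cond-mat/0105538.

[5] E. Brézin, B. I. Halperin and S. Leibler, Phys. Rev. Lett. **50**, 1387 (1983); R. Lipowsky, Phys. Rev. Lett. **52**, 1429 (1984); D. S. Fisher and D. A. Huse, Phys. Rev. B **32**, 247 (1985).

[6] L. G. MacDowell, J. Benet, N. A. Katcho and J. M. G. Palanco, arXiv:1406.6505.

[7] J. D. Weeks, Phys. Rev. B **26**, 3998 (1982).

[8] D. A. Huse, Phys. Rev. B **30**, 1371 (1984).

[9] J. Bricmont, A. El Mellouki and J. Fröhlich, J. Stat. Phys. **42**, 743 (1986).

[10] Y. Velenik, Probab. Theory Relat. Fields **129**, 83 (2004).

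[11] E. I. Dinaburg and A. E. Mazel, J. Stat. Phys. **74**, 533 (1994); F. Cesi and F. Martinelli, J. Stat. Phys. **82**, 823 (1996).

[12] J. Fröhlich and T. Spencer, Commun. Math. Phys. **81**, 527 (1981).

[13] M. Aizenman, M. Harel, R. Peled and J. Shapiro, arXiv:2110.09498.

[14] P. Lammers, *A dichotomy theory for the height functions of the BKT transition*, arXiv:2211.14365, Theorems 2 and 3.

[15] OpenAI, *BKT universality for height and planar spin fields*, preprint (24 September 2026), github.com/openai/math. We use Theorem 1.1, the free-rectangle limit and its transfer to Dirichlet domains.

[16] R. Bauerschmidt, J. Park and P.-F. Rodriguez, *The Discrete Gaussian model*, I and II, Ann. Probab. **52** (2024).

[17] C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971).

[18] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970); G. S. Sylvester, J. Stat. Phys. **15**, 327 (1976).

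[19] O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. **31**, 749 (2017).

[20] J. Fröhlich and Y. M. Park, Commun. Math. Phys. **59**, 235 (1978).

[21] D. R. Nelson and J. M. Kosterlitz, Phys. Rev. Lett. **39**, 1201 (1977).

[22] C. Jayaprakash, W. F. Saam and S. Teitel, Phys. Rev. Lett. **50**, 2017 (1983).
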